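\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newtheorem{example}{Example}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Doubly Taut Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dennis Sullivan showed that the leaves of a foliation of a closed
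$3$--manifold are minimal surfaces for some metric exactly when every
point lies on a closed transversal. Calegari asked what obstructs making
several taut foliations minimal in the same metric. Here we determine the
obstruction for two foliations with no leaf in common. If their tangencies
are nondegenerate, they are simultaneously minimal if and only if every
point where they are transverse lies on two closed curves transverse to
both, one crossing them with equal signs and one with opposite signs.
Degenerate tangencies of a simultaneously minimal pair can be removed by
isotopy, so the problem up to isotopy also becomes purely topological. As
an application, every fibration over the circle is simultaneously minimal
with each foliation given by a closed nonsingular form in a nearby class.
Examples show that this fails for other taut foliations arbitrarily near
the fibration.
\end{abstract}

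\maketitle

\section{Introduction}

A theorem of Sullivan~\cite{Su2} (see also Rummler~\cite{Ru}) converts a
problem about metrics into a problem about closed curves. The leaves of a
smooth, transversely oriented foliation of a closed, oriented
$3$--manifold are minimal surfaces for some Riemannian metric if and only
if the foliation is \emph{taut}, that is, every point lies on a closed
transversal. The two conditions are linked by a transverse, volume
preserving flow. The unit normal field of a foliation by minimal surfaces
generates such a flow, and closed transversals can be thickened to build
one.

In~\cite[Question~4.2]{Ca}, Calegari asks for the obstructions to making a
collection of taut foliations, after isotopy, minimal in a single metric.
He observes that foliations with sufficiently close tangent planes are
simultaneously minimal in a polyhedral sense. In the smooth setting, two
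obstructions are classical. The maximum principle forbids a leaf of one
foliation to touch a leaf of another from one side. Also, the leaves are
calibrated~\cite{HL,Ha}, so homologous compact leaves of two of the
foliations must be leaves of both. We know of no earlier criterion that is
both necessary and sufficient. In this paper, we give one for two
foliations.

Throughout, $M$ is a closed, connected, oriented $3$--manifold, and $\FF$
and $\GG$ are $C^\infty$ foliations of $M$, defined and transversely
oriented by nonsingular $1$--forms $\alpha$ and $\beta$. A foliation is
\emph{minimal} for a metric if its leaves are minimal surfaces. The pair is
\emph{simultaneously minimal} if both are minimal for one smooth metric.
We write
\[
T=\{x\in M \mid (\alpha\wedge\beta)_x=0\}
\]
for the set of tangencies. A \emph{first integral} of $\GG$ is a local
function $y$ such that $dy$ is a positive multiple of $\beta$. The points
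of $T$ are the critical points of $y$ on the leaves of $\FF$. A tangency is
\emph{nondegenerate} if this critical point is nondegenerate, and it is
then either a \emph{saddle} or a \emph{center}.

The pair determines two fields of open, convex cones,
\[
C_+=\{v\mid \alpha(v)>0,\ \beta(v)>0\},\qquad
C_-=\{v\mid \alpha(v)>0,\ \beta(v)<0\}.
\]
Both are nonempty at each point of $M\sm T$. If $C$ is a field of cones, a
\emph{$C$--curve} is a piecewise smooth curve whose one-sided velocities
all lie in $C$.

\begin{defn}
The pair $(\FF,\GG)$ is \emph{doubly taut} if every point of $M\sm T$ lies
on a closed $C_+$--curve and on a closed $C_-$--curve.
\end{defn}

This does not depend on the choice of transverse orientations.

\begin{theorem}\label{main}
Every simultaneously minimal pair is doubly taut. Conversely, a doubly taut
pair whose tangencies are all nondegenerate is simultaneously minimal.
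\end{theorem}

Transverse pairs are included. When isotopies are allowed, as in
Calegari's question, no hypothesis of general position is needed on the
given pair.

\begin{theorem}\label{isotopy}
The following are equivalent.
\begin{enumerate}
\item[(a)] After isotopies, $\FF$ and $\GG$ are simultaneously minimal and
have no leaf in common.
\item[(b)] After isotopies, $\FF$ and $\GG$ are doubly taut and all of
their tangencies are saddles.
\end{enumerate}
If $\FF$ is a fibration over $S^1$ or has all leaves dense, and if $\GG$ is
not isotopic to $\FF$, the clause about common leaves can be omitted
from~{\rm(a)}.
\end{theorem}

The criterion can be verified for all foliations defined by closed forms
whose classes are near that of a fibration.

\begin{theorem}\label{fibered}
Let $\FF$ be the foliation by the fibers of a fibration
$\theta\colon M\to\R/\Z$. There is an open cone $\UU\subset H^1(M;\R)$,
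containing $[d\theta]$, such that every foliation defined by a closed,
nonsingular form with class in $\UU$ is isotopic to one that is
simultaneously minimal with $\FF$.
\end{theorem}

\begin{rem}
These results do not answer Calegari's question in full. For three or more
foliations they give only necessary conditions, and we give no criterion
for pairs that are forced to share a leaf. Theorem~\ref{isotopy} reduces
the question for the remaining pairs to a topological one, but we do not
decide that question for all isotopy classes. In particular, we do not know
whether every two fibrations can be made doubly taut with saddle
tangencies.
\end{rem}

The proof of Theorem~\ref{main} replaces the two unit normal fields by
their sum and difference. These are volume preserving fields in $C_+$ and
$C_-$, coupled by one algebraic equation: their slopes in the plane normal
to $T\FF\cap T\GG$ must be opposite. Double tautness produces the two
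fields separately. For this we thicken closed curves into cycles, as in
Calabi's characterization of harmonic $1$--forms~\cite{Cal} and Sullivan's
theory of cone structures~\cite{Su1}. The equation is then solved by
letting the common slope oscillate along the curves of $\FF\cap\GG$.
Attaining a prescribed average by oscillation is the basic idea of convex
integration~\cite{Gr}. Here a single step gives an exact solution. The
division of the problem into a local condition at the singular set and a
global recurrence condition also follows Calabi (see Volkov~\cite{Vo} for
the general form of his theorem).


\section{Common leaves}

Before turning to the criterion, we record the classical calibration
argument~\cite{HL,Ha} that accounts for the last sentence of
Theorem~\ref{isotopy}.

Let $g$ be a metric with volume form $\mu$, and let $U$ and $V$ be the
positive unit normal fields of $\FF$ and $\GG$. Up to sign, the divergence
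of $U$ is the mean curvature of the leaves of $\FF$. Thus $\FF$ is minimal
if and only if $\iota_U\mu$ is closed, and similarly for $\GG$.

\begin{lemma}\label{common}
Suppose that $\FF$ and $\GG$ are simultaneously minimal and that $\FF$ is
a fibration over $S^1$. If $\GG$ has a compact leaf $S'$ homologous to a
nonzero multiple of a leaf of $\FF$, then $\FF$ and $\GG$ have the same
leaves.
\end{lemma}

\begin{proof}
Reversing the orientation of $\GG$ if necessary, we have $[S']=k[S]$ with
$k>0$, for every leaf $S$ of $\FF$. Then
\[
\area S'=\int_{S'}\iota_V\mu=k\int_S\iota_V\mu\le k\area S
=k\int_S\iota_U\mu=\int_{S'}\iota_U\mu\le\area S'.
\]
Equality in the first inequality forces $V=U$ along $S$.
\end{proof}

In particular, a fibration that shares one leaf with a simultaneously
minimal $\GG$ shares all of them. If the leaves of $\FF$ are dense, the
same conclusion holds because $T$ is closed. The last sentence of
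Theorem~\ref{isotopy} follows.


\section{Reducing the problem to a pair of flows}\label{reduce}

Let $C$ be an open field of convex cones on a manifold. Write $x\to x'$ if
there is a nonconstant $C$--curve from $x$ to $x'$. The endpoints of a
$C$--curve can be moved freely through small distances, so this relation is
open. It is also transitive.

\begin{lemma}\label{recur}
Let $X$ be a volume preserving field on a closed manifold, lying in $C$
wherever it is not zero. Then $x\to x$ whenever $X_x\ne0$. Furthermore, if
$x\to x$ for every $x$ in a connected open set $W$, then $x\to x'$ for all
$x,x'\in W$.
\end{lemma}

\begin{proof}
Let $\varphi_s$ be the flow of $X$. There is a neighborhood $O$ of $x$, free
of zeros of $X$, such that $x\to\varphi_1(w)$ and $\varphi_{-1}(w)\to x$
for all $w\in O$. Poincar\'e recurrence gives $w\in O$ and $s>2$ with
$\varphi_s(w)\in O$. Then $x\to\varphi_1(w)\to\varphi_{s-1}(w)\to x$. For
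the second assertion, ``$x\to x'$ and $x'\to x$'' is an equivalence
relation on $W$ with open classes.
\end{proof}

Suppose that $g$ makes both foliations minimal, and put $P=U+V$, $Q=U-V$
and $c=g(U,V)$. Then
\begin{equation}\label{slopes}
\frac{\alpha(P)}{|\alpha|}=\frac{\beta(P)}{|\beta|}=1+c,\qquad
\frac{\alpha(Q)}{|\alpha|}=-\frac{\beta(Q)}{|\beta|}=1-c.
\end{equation}
Thus $P$ and $Q$ preserve volume, lie in $C_+$ and $C_-$ respectively
wherever they are not zero, and have no zeros on $M\sm T$. By
Lemma~\ref{recur}, the pair is doubly taut. This proves the first assertion
of Theorem~\ref{main}.

Equation~\eqref{slopes} also shows that the slopes $\beta(P)/\alpha(P)$ and
$\beta(Q)/\alpha(Q)$ are opposite. Away from $T$, this is the only further
constraint. Let $\LL$ denote the $1$--dimensional foliation $\FF\cap\GG$ of
$M\sm T$, and let $Z$ be a nonsingular field on $M\sm T$ tangent to $\LL$.

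\begin{lemma}\label{metric}
Let $\mu$ be a volume form, $P,Q$ vector fields and $s$ a positive function
on $M\sm T$, such that
\begin{equation}\label{mirror}
\alpha(P)>0,\quad \alpha(Q)>0,\quad \beta(P)=s\alpha(P),\quad
\beta(Q)=-s\alpha(Q).
\end{equation}
There is a unique metric on $M\sm T$ with volume form $\mu$ for which
$U=(P+Q)/2$ and $V=(P-Q)/2$ are the positive unit normal fields of $\FF$
and $\GG$.
\end{lemma}

\begin{proof}
Put $p=\alpha(P)$ and $q=\alpha(Q)$. By~\eqref{mirror}, the fields $P,Q,Z$
form a frame. Declare it orthogonal, with
\[
|P|^2=\frac{4p}{p+q},\qquad |Q|^2=\frac{4q}{p+q},
\]
and choose $|Z|$ so that the volume form is $\mu$. Evaluating on the frame,
we find
\[
g(U,\cdot)=\frac{2\alpha}{p+q},\qquad g(V,\cdot)=\frac{2\beta}{s(p+q)},
\]
and hence $g(U,U)=g(V,V)=1$. Conversely, any metric with the stated
properties has $g(U,\cdot)=\alpha/\alpha(U)$ and
$g(V,\cdot)=\beta/\beta(V)$. This determines it except for $|Z|$, which is
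determined by $\mu$.
\end{proof}

We turn to the structure near $T$.

\begin{lemma}\label{normal}
If all tangencies are nondegenerate, $T$ is a link transverse to both
foliations. Each component has a neighborhood
\[
(D\times\R)\big/\,(x,t)\sim(\pm x,t+1),
\]
where $D\subset\R^2$ is a disk about $0$, in which the leaves of $\FF$ and
$\GG$ are the level sets of $t$ and of $t+\psi(x)$, respectively, and
$\psi=\pm x_1^2\pm x_2^2$.
\end{lemma}

\begin{proof}
The first assertion follows from the implicit function theorem. Identify a
component $\gamma$ with $\R/\Z$. Sliding points to $\gamma$ along the
plaques of $\FF$ and of $\GG$ defines maps $t$ and $y$ from a neighborhood
of $\gamma$ to $\R/\Z$. The difference $\psi=y-t$ is a small real valued
function. It vanishes with its differential along $\gamma$, and its Hessian
on $T\FF|\gamma$ is nondegenerate. By the Morse lemma with parameter, the
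disks $t=\text{const}$ can be identified with neighborhoods of $0$ in the
fibers of $T\FF|\gamma$ so that $\psi$ becomes a fiberwise quadratic form.
The bundle is orientable. If the form is definite, it is therefore trivial
as a bundle with metric. If the form is indefinite, its positive and
negative line subbundles are both trivial or both twisted.
\end{proof}

\begin{lemma}\label{center}
A doubly taut pair has no center tangency.
\end{lemma}

\begin{proof}
Use the coordinates of Lemma~\ref{normal} near the center. (Locally, they
need only the nondegeneracy of that tangency.) Changing transverse
orientations, we assume that $t$ and $y=t+\psi$ are first integrals. Let
$\psi=|x|^2$, and follow a $C_-$--curve from a point of $M\sm T$ near the
center. Along it, $t$ increases, $y$ decreases and $y-t=|x|^2\ge0$. The
curve therefore stays in a small ball about the center. On this ball $t$ is
real valued, so the curve cannot close up. If $\psi=-|x|^2$, follow the
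curve backward.
\end{proof}

\begin{rem}
For a generic pair, the degenerate tangencies are isolated cusps
(cf.~\cite{Wa}), and a cusp is a limit of centers. A pair with a center is
neither doubly taut nor simultaneously minimal. Thus the two properties are
equivalent for generic pairs as well.
\end{rem}

\begin{lemma}\label{model}
If all tangencies are saddles, both foliations are minimal for a flat
metric on some neighborhood of $T$.
\end{lemma}

\begin{proof}
We can take $\psi=x_1^2-x_2^2$. The function
$u\mapsto\operatorname{sign}(u)\sqrt{-\log\cos u}$ is an odd, smooth
diffeomorphism near $0$. Applying its inverse to each $x_i$ gives
coordinates $u_1,u_2$ in which $\psi=\log(\cos u_2/\cos u_1)$. The metric
$du_1^2+du_2^2+dt^2$ descends to the neighborhood in Lemma~\ref{normal}.
The leaves of $\FF$ are planes and those of $\GG$ are pieces of Scherk's
minimal surface.
\end{proof}

For the next two sections, $(\FF,\GG)$ is doubly taut with nondegenerate
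tangencies. By Lemmas~\ref{center} and~\ref{model}, there is a metric $g_0$
on $M$ for which both foliations are minimal in an open tubular
neighborhood $\NN$ of $T$, as in Lemma~\ref{normal}. Let $\mu$ be its
volume form, and normalize $\alpha$ and $\beta$ to have length $1$. Let
$P_0$ and $Q_0$ be the sum and the difference of the unit normal fields on
$\NN$. They preserve $\mu$ and satisfy~\eqref{mirror} on $\NN\sm T$ with
$s=1$. To summarize:

\begin{prop}\label{suffices}
To complete the proof of Theorem~\ref{main}, it is enough to find fields
$P$ and $Q$ on $M$ that preserve $\mu$, agree with $P_0$ and $Q_0$ near
$T$, and satisfy~\eqref{mirror} on $M\sm T$ for some positive function $s$.
\end{prop}

Indeed, by uniqueness, the metric of Lemma~\ref{metric} equals $g_0$ near
$T$, so it extends smoothly to $M$. The unit normal fields $(P\pm Q)/2$
have divergence zero.


\section{Cycles in the two cones}

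We first ignore the relation between the slopes.

\begin{prop}\label{cycles}
There are fields $P_1$ and $Q_1$ on $M$ that preserve $\mu$, agree with
$P_0$ and $Q_0$ near $T$, and lie in $C_+$ and $C_-$, respectively, on
$M\sm T$.
\end{prop}

\begin{proof}
Since $\NN$ is a union of solid tori, $\iota_{P_0}\mu=d\zeta$ for a
$1$--form $\zeta$ on $\NN$. Let $\chi$ have compact support in $\NN$ and
equal $1$ on a compact neighborhood $N_1$ of $T$. Define $P'$ by
$\iota_{P'}\mu=d(\chi\zeta)$. This field preserves $\mu$ and equals $P_0$
on $N_1$.

Let $x\in M\sm\intr N_1$, and choose a closed $C_+$--curve through $x$. The
cones are open and convex, and $T$ is a link. After a small perturbation,
the curve is therefore smooth, embedded and disjoint from $T$. It has a
tubular neighborhood $D^2\times S^1\subset M\sm T$ in which every circle
$\{w\}\times S^1$ is a $C_+$--curve. Pull back to this tube a suitably
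oriented bump $2$--form on $D^2$. The result is a closed form
$\iota_{R_x}\mu$, where $R_x$ is nonzero at $x$ and lies in $C_+$ wherever
it is nonzero.

By compactness, a finite sum $R$ of these fields lies in $C_+$ on all of
$M\sm\intr N_1$, and so does $P_1=P'+kR$ if $k$ is large. On $N_1\sm T$,
the field $P_1$ is the sum of $P_0\in C_+$ and a vector in $C_+\cup\{0\}$.
Finally, $R$ vanishes near $T$. The construction of $Q_1$ is the same, with
$-\beta$ in place of $\beta$.
\end{proof}


\section{Matching the slopes}

Choose a compact tubular neighborhood $N\subset\NN$ of $T$ on which
$P_1=P_0$ and $Q_1=Q_0$. Choose smooth functions
$\kappa,\chi_0\colon M\to[0,1]$ such that
\[
\kappa=1\text{ on }M\sm N,\qquad \chi_0=1\text{ near }T,\qquad
\supp\chi_0\subset\intr N,\qquad \kappa=0\text{ on }\supp\chi_0.
\]

In $\NN\sm T$, the leaves of $\LL$ are level curves of $x_1^2-x_2^2$ in the
disks $t=\text{const}$. Each of them leaves $N$ in at least one direction.
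Consequently, every point of $M\sm T$ is interior to an embedded arc of
$\LL$ that has a subarc outside $N$. Thickening such arcs, we cover
$\supp(1-\chi_0)$ by the interiors of finitely many compact flow boxes
\[
B_j=D_j\times[0,1]\subset M\sm T,\qquad 1\le j\le n,
\]
with the following properties. The box $B_j$ has positively oriented
coordinates $(t,y,z)$, where $(t,y)\in D_j$ are first integrals of $\FF$
and $\GG$. It contains a slab $D_j\times J_j$ disjoint from $N$, where
$J_j\subset(0,1)$ is a nondegenerate compact interval. Write
\[
1=\chi_0+\chi_1+\dots+\chi_n,\qquad \chi_j\ge0,\qquad
\supp\chi_j\subset\intr B_j\quad(j\ge1).
\]

\begin{lemma}\label{osc}
There is a smooth function $\rho\colon M\sm T\to[-1,1]$ that takes both of
the values $\pm1$ on every segment $\{w\}\times J_j$, where $w\in D_j$ and
$1\le j\le n$.
\end{lemma}

\begin{proof}
The equations $Zf=Z^2f=Z^3f=Z^4f=0$ define a submanifold of codimension $4$
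in the space of $4$--jets of functions on $M\sm T$. By Thom's
transversality theorem, there is a function $f$ that satisfies them at no
point. It is not constant on any of the segments. By compactness, its
oscillation on each is at least some $\delta>0$. Take
$\rho=\cos(2\pi f/\delta)$.
\end{proof}

Our common slope will be
\[
s=\exp(K\kappa\rho),
\]
where $K$ is a large constant. Note that $s=1$ on $\supp\chi_0$, so that
$\chi_0P_1$ and $\chi_0Q_1$ already have the correct slopes. We correct the
remaining pieces one box at a time.

\begin{lemma}\label{box}
If $K$ is sufficiently large, then for each $j\ge1$ there is a field $P^j$,
supported in $\intr B_j$, such that
\begin{enumerate}
\item[(i)] $P^j$ and $\chi_jP_1$ have the same divergence;
\item[(ii)] $\beta(P^j)=s\alpha(P^j)$;
\item[(iii)] $\alpha(P^j)\ge0$, with strict inequality where $\chi_j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
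In $B_j$, write $\alpha=a\,dt$, $\beta=b\,dy$ and
$\mu=m\,dt\wedge dy\wedge dz$, where $a,b,m>0$. Write
\[
m\chi_jP_1=p\,\bd_t+q\,\bd_y+r\,\bd_z .
\]
Then $p\ge0$, and $p>0$ exactly where $\chi_j>0$. Since $P_1\in C_+$ on the
compact box, there is a constant $A\ge1$, independent of $K$, such that
\[
p/A\le q\le Ap,\qquad 1/A\le a/b\le A .
\]
Require that $e^{K/2}\ge4A^2$, and put $\sigma=sa/b$. We seek
$mP^j=p'\bd_t+q'\bd_y+r'\bd_z$, and (ii) says that $q'=\sigma p'$.

For a function $h$ on $B_j$, let $\bar h(t,y)=\int_0^1h\,dz$. By
Lemma~\ref{osc}, there are smooth functions $h_\pm\ge0$ on $B_j$ that
vanish near $z=0$ and $z=1$, vanish except where $\kappa=1$ and
$\pm\rho>1/2$, and have $\bar h_\pm\equiv1$. Indeed, multiply a cutoff
function of $\pm\rho$ by a function of $z$ that is positive on $J_j$ and
supported near $J_j$, and normalize. The functions
$\sigma_\pm=\overline{\sigma h_\pm}$ on $D_j$ satisfy
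\[
\sigma_+\ge e^{K/2}/A\ge4A,\qquad \sigma_-\le Ae^{-K/2}\le\frac1{4A}.
\]

Choose $\varepsilon\in(0,1/2]$ so small that
$\varepsilon\sigma\le1/(2A)$ on $B_j$, and put
\[
p_*=(1-\varepsilon)\bar p,\qquad
q_*=\bar q-\varepsilon\,\overline{\sigma p}.
\]
Then $\bar p/2\le p_*\le\bar p$ and $\bar p/(2A)\le q_*\le A\bar p$. It
follows that $\sigma_-p_*\le q_*\le\sigma_+p_*$. Hence the functions
\[
c_+=\frac{q_*-\sigma_-p_*}{\sigma_+-\sigma_-},\qquad
c_-=\frac{\sigma_+p_*-q_*}{\sigma_+-\sigma_-}
\]
are nonnegative. They are smooth and have compact support in $\intr D_j$.
They satisfy $c_++c_-=p_*$ and $\sigma_+c_++\sigma_-c_-=q_*$. Define
\[
p'=\varepsilon p+c_+h_++c_-h_-,\qquad q'=\sigma p' .
\]
Properties (ii) and (iii) are clear. The equations for $c_\pm$ say that
$\overline{p'}=\bar p$ and $\overline{q'}=\bar q$. Therefore
\[
r'=r-\int_0^z\bigl(\bd_t(p'-p)+\bd_y(q'-q)\bigr)\,dz
\]
vanishes near $z=1$, as well as near the rest of $\bd B_j$. Finally,
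$\bd_tp'+\bd_yq'+\bd_zr'=\bd_tp+\bd_yq+\bd_zr$, which is~(i).
\end{proof}

The same argument, with $-\beta$ and $-y$ in place of $\beta$ and $y$, gives
fields $Q^j$ corresponding to $\chi_jQ_1$, with
$\beta(Q^j)=-s\alpha(Q^j)$. Fix one value of $K$ that is large enough for
all the boxes and for both constructions. Put
\[
P=\chi_0P_1+\sum_{j=1}^nP^j,\qquad Q=\chi_0Q_1+\sum_{j=1}^nQ^j .
\]
By (i), these fields have the same divergence as $P_1$ and $Q_1$, namely
zero. They agree with $P_0$ and $Q_0$ near $T$, because the boxes are
compact subsets of $M\sm T$. At each point, one of $\chi_0,\dots,\chi_n$ is
positive, so (ii) and (iii) give~\eqref{mirror} on $M\sm T$. By
Proposition~\ref{suffices}, Theorem~\ref{main} is proven.


\section{Degenerate tangencies}

In Theorem~\ref{isotopy}, the implication (b)$\Rightarrow$(a) follows from
Theorem~\ref{main}, since a link contains no leaf. For the converse, we
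must remove degenerate tangencies without creating centers. An arbitrary
generic perturbation need not do this, so we perturb through solutions of
an elliptic equation.

Fix a metric on $M$. Let $\nabla_\FF$ and $\Delta_\FF$ be the gradient and
Laplacian along the leaves of $\FF$.

\begin{defn}\label{harm}
The foliation $\GG$ is \emph{harmonic along} $\FF$ if the two foliations
have no leaf in common and each first integral $y$ of $\GG$ satisfies
\begin{equation}\label{ell}
\Delta_\FF y=\langle B,\nabla_\FF y\rangle
\end{equation}
for some smooth field $B$ tangent to $\FF$.
\end{defn}

The existence of $B$ is a local condition, by partitions of unity, and it
is automatic off $T$. It does not depend on the first integral, because
$\Delta_\FF\phi(y)=\phi'(y)\Delta_\FF y+\phi''(y)|\nabla_\FF y|^2$.

We use the following theorem of Hartman and Wintner~\cite{HW}. Let $y$
solve an elliptic equation $\sum a_{ij}\bd_i\bd_jy+\sum b_i\bd_iy=0$, with
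smooth coefficients, on a connected planar domain. Then either $y$ is
constant or its critical points are isolated.

If $\GG$ is harmonic along $\FF$, it follows that the interior of $T\cap L$
in a leaf $L$ of $\FF$ is closed in $L$. Since $L$ is not a leaf of $\GG$,
this interior is empty. Thus $T$ meets each plaque of $\FF$ in a discrete
set. Furthermore, \eqref{ell} shows that the leafwise Hessian of $y$ at a
tangency has trace zero. The tangency is therefore a saddle unless this
Hessian vanishes.

\begin{lemma}\label{isharm}
If $\FF$ and $\GG$ are minimal for the chosen metric and have no leaf in
common, then $\GG$ is harmonic along $\FF$.
\end{lemma}

\begin{proof}
Since the leaves of $\FF$ are minimal,
$\Delta_\FF y=\Delta y-\Hess y(U,U)$. Since those of $\GG$ are minimal and
$y$ is constant on them, $0=\Delta y-\Hess y(V,V)$. Write $V=W+cU$, where
$W=\nabla_\FF y/|\nabla y|$ and $c^2=1-|W|^2$. Subtracting the two
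equations gives
\[
\Delta_\FF y=\Hess y(W,W)+2c\Hess y(W,U)-|W|^2\Hess y(U,U).
\]
Each term is the product of $\nabla_\FF y$ with a smooth field.
\end{proof}

\begin{lemma}\label{perturb}
If $\GG$ is harmonic along $\FF$, there are arbitrarily $C^\infty$--small
isotopies of $\GG$ after which all tangencies are saddles.
\end{lemma}

\begin{proof}
Let $O$ be a chart for $\FF$ on which $\GG$ has a first integral $y$, and
let $E\subset O$ be compact. We find an arbitrarily small isotopy,
supported in $O$, after which $\GG$ is still harmonic along $\FF$ and all
tangencies in $E$ are saddles. Having only saddles in a given compact set
is an open condition, so finitely many such steps prove the lemma.

Put $\Lambda=\Delta_\FF-\langle B,\nabla_\FF\rangle$, so that $\Lambda y=0$
on $O$. For a function $w$, let $\mathcal Jw$ consist of $\nabla_\FF w$ and
the trace free part of the leafwise Hessian of $w$. This is a section of a
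bundle of rank $4$. The degenerate tangencies are the zeros of
$\mathcal Jy$.

Let $p\in T\cap E$. Choose product coordinates $(x,t)$ centered at $p$,
with $x$ normal coordinates on the plaque of $p$. On a small disk $D$ in
each nearby plaque, solve $\Lambda w=0$ with each of the boundary values
\[
x_1,\qquad x_2,\qquad x_1x_2,\qquad x_1^2-x_2^2.
\]
The four solutions depend smoothly on $t$. As $D$ shrinks, the operator on
the plaque of $p$, rescaled to the unit disk, converges to the Euclidean
Laplacian. By the Schauder estimates, the rescaled solutions converge in
$C^2$ to these four polynomials. Thus, for small $D$, the four vectors
$\mathcal Jw(p)$ are independent.

Multiply the solutions by a cutoff function $\xi_1(x)\xi_2(t)$ that equals
$1$ near $p$. Since $p$ is isolated among the tangencies in its plaque, we
can arrange that $\supp d\xi_1\times\supp\xi_2$ is disjoint from $T$. We
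obtain compactly supported functions $w$ such that $\Lambda w$ has compact
support in $O\sm T$.

By compactness, finitely many points $p$ provide functions $w_1,\dots,w_k$
of this kind such that the $\mathcal Jw_i$ span at every point of a
neighborhood $O'$ of $T\cap E$. For $c\in\R^k$, put $y_c=y+\sum c_iw_i$.
The map $(x,c)\mapsto\mathcal Jy_c(x)$ is transverse to the zero section on
$O'\times\R^k$. By Sard's theorem, $\mathcal Jy_c$ is transverse to the
zero section on $O'$ for almost every $c$. Since $3<4$, it then has no
zeros there.

Because $y$ is a submersion, $y_c=y\circ\Phi_c$ for small $c$, where
$\Phi_c$ is a smooth family of diffeomorphisms supported in $O$ and
$\Phi_0$ is the identity. Let $T_c$ be the tangency set of $\FF$ and
$\Phi_c^*\GG$. For small $c$, it lies in any prescribed neighborhood of
$T$. Consequently, $T_c\cap E\subset O'$, and $\Lambda y_c=0$ near
$T_c\cap O$. Also, by compactness, some neighborhood of $T$ contains no
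plaque of a fixed finite atlas for $\FF$, so no common leaf is created.
Thus $\Phi_c^*\GG$ is harmonic along $\FF$ and, for almost every small $c$,
has only saddles in $E$.
\end{proof}

\begin{lemma}\label{open}
Suppose that $(\FF,\GG)$ is doubly taut and that $T$ meets each plaque of
$\FF$ in a discrete set. If $\GG'$ is sufficiently close to $\GG$ and has
only saddle tangencies with $\FF$, then $(\FF,\GG')$ is doubly taut.
\end{lemma}

\begin{proof}
The complement of $T$ in each plaque is connected, and $T$ is closed, so
$M\sm T$ is connected. Fix $x_0\in M\sm T$. By Lemma~\ref{recur}, every
point of $M\sm T$ can be joined to $x_0$, and from $x_0$, by curves in
either cone field.

Cover $T$ by the interiors of finitely many small, compact charts
$D_i\times I_i$ for $\FF$. We can choose them so that $A_i\times I_i$
misses $T$, where $A_i$ is a closed collar of $\bd D_i$. The set
\[
X=\Bigl(M\sm\bigcup_i\intr(D_i\times I_i)\Bigr)\cup\bigcup_i(A_i\times I_i)
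\]
is compact and disjoint from $T$. By openness and compactness, if $\GG'$ is
close to $\GG$, every point of $X$ is joined to and from $x_0$ by curves in
either of the cone fields $C'_\pm$ of $(\FF,\GG')$.

It remains to join a point $x\notin X$, at which $\FF$ and $\GG'$ are
transverse, to and from $X$. This point lies in a plaque $D_i\times\{t\}$
with $t\in\intr I_i$. On the plaque, a first integral $y'$ of $\GG'$ has
only finitely many critical points, all saddles. The gradient trajectories
that converge to them form a nowhere dense set. We can therefore move from
$x$, with $dy'>0$, to a nearby point whose ascending trajectory enters
$\intr A_i$. This gives a path in the plaque from $x$ to $\intr A_i$ with
$dy'>0$. In the same way, there is one with $dy'<0$. Tilt each path slightly
so that $t$ increases, and also so that $t$ decreases. Reversing the two
paths on which $t$ decreases, we obtain $C'_+$--curves and $C'_-$--curves
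from $x$ to $X$ and from $X$ to $x$.
\end{proof}

Lemmas~\ref{perturb} and~\ref{open} give the following.

\begin{prop}\label{generic}
If $(\FF,\GG)$ is doubly taut and $\GG$ is harmonic along $\FF$, then an
arbitrarily small isotopy of $\GG$ produces a doubly taut pair with only
saddle tangencies.
\end{prop}

By Theorem~\ref{main} and Lemma~\ref{isharm}, this applies to every
simultaneously minimal pair without a common leaf. Thus (a) implies (b),
and Theorem~\ref{isotopy} is proven.


\section{Checking the criterion in examples}

We begin with transverse pairs. The following is an analogue of the fact
that a foliation which is not taut has a torus leaf~\cite{Go}.

\begin{prop}\label{tori}
Suppose that $\FF$ and $\GG$ are transverse but not simultaneously minimal.
Then $M$ is separated by a finite union of topologically embedded tori that
are saturated by $\LL$. In particular, a transverse pair is simultaneously
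minimal if $\LL$ has a dense leaf.
\end{prop}

\begin{proof}
By Theorem~\ref{main}, after reversing $\GG$ if necessary, some point $x$
lies on no closed $C_+$--curve. The set $F=\{x'\mid x\to x'\}$ is open and
nonempty and does not contain $x$, so $\bd F\ne\emptyset$. Consider a convex
flow box for $\LL$ with coordinates $(t,y,z)$. If $(t,y,z)\in F$, then $F$
contains every point $(t',y',z')$ of the box with $t'>t$ and $y'>y$. Since
$F$ is open, it is locally independent of $z$. Near a boundary point, it is
therefore given by an inequality $t+y>h(t-y)$ with $h$ Lipschitz. Thus
$\bd F$ is a closed, two-sided, separating surface saturated by $\LL$. Each
component is orientable and carries a flow without fixed points, so it is a
torus. A dense leaf would have to cross $\bd F$.
\end{proof}

\begin{example}
Such tori do occur for taut foliations. On $\R^3/\Z^3$, with coordinates
$(x_1,x_2,x_3)$, put $u=-\frac\pi4+\frac\pi3\sin2\pi x_3$ and
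\[
\alpha=\cos u\,dx_1+\sin u\,dx_3,\qquad
\beta=-\sin u\,dx_1+\cos u\,dx_3 .
\]
The foliations are transverse. Each is taut, since $\alpha$ is positive on
$\bd_1-\bd_3$ and $\beta$ is positive on $\bd_1+\bd_3$. The cone $C_+$
projects to the open quadrant in the $(x_1,x_3)$--plane whose bisector has
angle $\frac\pi3\sin2\pi x_3$. Hence $dx_3>0$ on $C_+$ at $x_3=1/4$, and
$dx_3<0$ on $C_+$ at $x_3=3/4$. No $C_+$--curve leaves the slab between
these tori, so none closes up through its boundary. In this position, the
pair is not simultaneously minimal, although it has neither centers nor any
other tangencies.
\end{example}

We now verify the criterion near a fibration. We use the theorem of
Laudenbach and Blank~\cite{LB} that cohomologous closed, nonsingular
$1$--forms on a closed $3$--manifold are isotopic.

\begin{proof}[Proof of Theorem~\ref{fibered}]
We can assume that the fibers are connected. Fix a metric on $M$ and a
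complement $H$ to the line $\R[d\theta]$ in $H^1(M;\R)$. This line is the
kernel of restriction to a fiber. Choose closed forms representing the
classes $c\in H$, depending linearly on $c$. On each fiber, there is a
unique function of mean zero whose differential, added to the
representative of $c$, makes it harmonic on that fiber. These functions fit
together smoothly. We obtain closed forms $\eta_c$ on $M$, linear in $c$,
that represent $c$ and are harmonic on every fiber.

For $c$ in some open neighborhood $H_0$ of $0$ in $H$, the form
$\beta=d\theta+\eta_c$ is nonsingular. Let $\UU$ consist of the positive
multiples of the classes $[d\theta]+c$, with $c\in H_0$. By the theorem of
Laudenbach and Blank, it is enough to treat the foliation $\GG$ defined by
$\beta$. If $c=0$, then $\GG=\FF$ and Sullivan's theorem applies. Suppose
that $c\ne0$. Then $\beta$ restricts to a nonzero harmonic form on each
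fiber, so $\GG$ is harmonic along $\FF$. By Proposition~\ref{generic} and
Theorem~\ref{main}, we need only show that the pair is doubly taut.

Call the points of $M\sm T$ regular. In each fiber, they are the complement
of a finite set, and the field dual to $\beta$ preserves area. By
Lemma~\ref{recur}, any two regular points of a fiber, equal or not, are
joined by a path in that fiber on which $\beta>0$. Work in the infinite
cyclic cover, where $\theta$ is real valued. Such a path can be tilted to a
$C_+$--curve from $z$ to $z'$ whenever $z$ and $z'$ are sufficiently near
its endpoints and $\theta(z)<\theta(z')$.

Given $s_0\in\R$, choose a short arc $e(s)$ of regular points with
$\theta(e(s))=s$, defined for $s$ near $s_0$. Tilting a loop based at
$e(s_0)$ shows that $e(s_1)\to e(s_2)$ for all $s_1<s_2$ in some open
interval $J$ about $s_0$. Let $z$ and $z'$ be regular points whose heights
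$s<s'$ lie in $J$. Tilting a path from $z$ to $e(s)$ and a path from
$e(s')$ to $z'$, we get
\[
z\to e(s+\delta)\to e(s'-\delta)\to z'
\]
for small $\delta>0$. By subdividing the interval of heights, we conclude
that $z\to z'$ for all regular points with $\theta(z)<\theta(z')$. Taking
$z'$ to be a covering translate of $z$ gives a closed $C_+$--curve in $M$
through the image of $z$. The same argument with $-\beta$ gives a closed
$C_-$--curve.
\end{proof}

\begin{example}
Let $\theta$ be a fibration with connected fibers on a manifold with
$b_1(M)\ge2$, for instance a hyperbolic one. Let $\eta$ be a closed form
that is not exact on the fibers, and let $\phi\colon\R/\Z\to\R$ be smooth
and not identically zero. For small $\varepsilon>0$, the form
\[
d\theta+\varepsilon\phi(\theta)\,\eta
\]
is nonsingular and integrable. It defines a foliation $\GG_\phi$ that is
$C^\infty$--close to the fibration $\FF$. This foliation is taut, since it
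is transverse to a fixed volume preserving flow transverse to $\FF$. We
claim that, for small $\varepsilon$, the foliations $\FF$ and $\GG_\phi$
can be isotoped to be simultaneously minimal if and only if $\phi$ has no
zeros.

If $\phi$ has no zeros, $\GG_\phi$ is defined by the closed form
$d\theta/\phi(\theta)+\varepsilon\eta$. For small $\varepsilon$, the class
of this form or of its negative lies in $\UU$, and Theorem~\ref{fibered}
applies. If $\phi$ has a zero, the corresponding fiber is a leaf of
$\GG_\phi$. Over an interval between zeros, a primitive of $1/\phi$ maps
onto $\R$. Since $\eta$ has a nonzero period on the fiber, the leaves over
this interval spiral toward its ends and are not compact. Any foliation
isotopic to $\GG_\phi$ thus has both a noncompact leaf and a compact leaf
homologous to the fiber. By Lemma~\ref{common}, it is not simultaneously
minimal with any foliation isotopic to $\FF$.
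\end{example}


\end{document}
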